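\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\HH}{\mathrm{HH}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

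\title{Rigid Fano manifolds without full exceptional collections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the derived category of every Fermat hypersurface embeds into the derived category of a rigid Fano manifold. In particular, a rigid Fano manifold need not have a full exceptional collection, and its Hodge diamond can be arbitrarily wide. The main tool is a result in toric geometry: every affine toric variety is the base of a Fano fibration whose total space is a smooth toric variety.
\end{abstract}

\maketitle

\section{Introduction}

A complex projective manifold $Y$ is \emph{rigid} if $H^1(Y,T_Y)=0$. Rigid Fano manifolds are a major source of varieties whose bounded derived category of coherent sheaves $\Db(Y)$ has a full exceptional collection. Such a collection can exist only if $Y$ is \emph{of Hodge--Tate type}, that is, if $h^{p,q}(Y)=0$ for $p\ne q$. The following rigid Fano manifolds are all of this type:
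\begin{itemize}
\item rational homogeneous spaces, which are rigid by \cite{Bott} and have full exceptional collections, see \cite{Kap,SvdK};
\item toric Fano manifolds, which are rigid by \cite{BB} and have full exceptional collections by \cite{Kaw};
\item odd symplectic Grassmannians, see \cite{PP};
\item the Cayley Grassmannian, see \cite{Man}, with a full exceptional collection found in \cite{Gus};
\item the rigid Fano quiver moduli spaces, see \cite{BBFPR,KW}.
\end{itemize}
Further Fano varieties attached to prehomogeneous vector spaces have been studied recently in \cite{FM,FK,Kuz26}. These examples lead to the following question.

\begin{question}\label{question}
Does every rigid Fano manifold have a full exceptional collection? Is it at least of Hodge--Tate type?
\end{question}

We do not know a printed source that states this as a conjecture, and we know of no earlier counterexample. The usual Fano manifolds that are not of Hodge--Tate type, such as hypersurfaces, blowups of curves and moduli spaces of bundles on curves, deform together with their Hodge structures.

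The closest earlier work concerns Bondal's question whether every smooth projective variety $X$ has a \emph{Fano host}, that is, a Fano manifold $Y$ with a fully faithful functor $\Db(X)\to\Db(Y)$. Kiem, Kim, Lee and Lee \cite{KKLL} constructed Fano hosts for all smooth complete intersections in projective space. Their hosts vary with the equations of $X$. Hosts with orbifold points were obtained for many other varieties in \cite{KL}.

\subsection{The main result}
We answer both parts of Question~\ref{question} in the negative.

\begin{theorem}\label{theo:main}
Let $n\ge2$ and $d\ge1$, and let
\[
X=\{x_0^d+x_1^d+\dots+x_n^d=0\}\subset\PP^n
\]
be the Fermat hypersurface. There exist a Fano manifold $Y$ with $H^1(Y,T_Y)=0$ and a fully faithful exact functor $\Db(X)\to\Db(Y)$.
\end{theorem}

Thus the derived category of a rigid Fano manifold can contain that of an elliptic curve, a K3 surface, a quintic threefold, or a variety of general type.

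\begin{corollary}\label{cor:main}
For all integers $k,N\ge1$ there is a rigid Fano manifold $Y$ with
\[
\sum_{p-q=k}h^{p,q}(Y)\ge N.
\]
In particular, $Y$ is not of Hodge--Tate type and has no full exceptional collection.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{theo:main} with $n=k+1$ and $d$ large. Then $h^{k,0}(X)=\binom{d-1}{n}\ge N$, and both statements follow from Lemma~\ref{lemma:HH}.
\end{proof}

\begin{remark}
Our manifolds have large dimension and Picard number greater than one. We do not settle Question~\ref{question} for Fano manifolds of Picard number one.
\end{remark}

\subsection{Fano models of toric varieties}
The proof requires us to remove toric singularities while keeping the anticanonical class ample. A resolution cannot do this, already for a quadratic cone of dimension two. We use fibrations instead.

\begin{definition}
A \textbf{Fano model} of an affine toric variety $S$ is a projective toric morphism $\pi\colon P\to S$ such that $P$ is a smooth toric variety, $\pi_*\cO_P=\cO_S$, and $\omega_P^{-1}$ is ample.
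\end{definition}

There is no restriction on the dimension of $P$. The key result of the paper is the following.

\begin{theorem}\label{theo:models}
Every affine toric variety has a Fano model.
\end{theorem}

The proof has two ingredients. First, Fano models descend along quotients by $\Gm$-actions that have no nontrivial finite stabilizers, see Proposition~\ref{prop:descent}. The construction is a variant of the symplectic cut \cite{Ler,EG}. Second, every affine toric variety is obtained from a smooth one by a sequence of such quotients. Each quotient corresponds to a Riesz refinement of a relation between monomials. To show that the sequence terminates, we adapt the induction used by Effros, Handelman and Shen \cite{EHS} in their characterization of dimension groups; see also \cite{Gri}.

\subsection{Sketch of the proof of Theorem~\ref{theo:main}}
We write the Fermat hypersurface as a complete intersection
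\[
a_0+\dots+a_n=0,\qquad p_1=q_1,\quad\dots,\quad p_n=q_n
\]
in a singular toric cover of $\PP^n\times(\PP^1)^n$. The cover is chosen so that no other monomials have the same degrees as these equations. Since the monomials $a_i,p_i,q_i$ are multiplicatively independent, the torus absorbs any change of the coefficients.

Next, we replace the multicone over this cover by a Fano model. Following the method of \cite{KKLL}, we add many new variables, set them equal to zero, and apply the Cayley trick. We do this separately for each of the $n+1$ equations. The outcome is a complete intersection $Y$ in a toric Fano manifold, whose equations still have no moduli.

\begin{proof}[Proof of Theorem~\ref{theo:main}]
The variety $Y$ of Definition~\ref{def:Y} is a Fano manifold by Proposition~\ref{prop:Fano}. Proposition~\ref{prop:embedding} provides the embedding of $\Db(X)$, and $Y$ is rigid by Proposition~\ref{prop:rigid}.
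\end{proof}

\subsection{Organization of the paper}
Section~\ref{sec:prelim} states the published results that we use. Theorem~\ref{theo:models} is proved in Section~\ref{sec:models}. In Section~\ref{sec:ambient} we attach toric varieties to a Fermat hypersurface. In Section~\ref{sec:host} we define $Y$ and show that it is a Fano host, and in Section~\ref{sec:rigid} we show that it is rigid. The necessary cohomology computations are in the appendix.

\subsection{Notation}
\begin{itemize}
\item All varieties are defined over $\CC$, and toric varieties are normal.
\item $\cone(E)\subset M\otimes\RR$ is the convex cone spanned by a family $E$ of elements of a lattice $M$.
\item A \emph{toric monoid} in $M$ is a monoid $Q=M\cap\cone(E)$, where $E$ is a finite family that generates the group $M$. It may have units.
\item $S_Q=\Spec\CC[Q]$. Every affine toric variety has this form.
\end{itemize}

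\section{Preliminaries}\label{sec:prelim}

\subsection{Derived categories}
The first statement is known as the Cayley trick.

\begin{theorem}[{\cite[Proposition~2.10]{Orl}}]\label{theo:Cayley}
Let $B$ be smooth and projective. Let $g_0,\dots,g_r$ be sections of a line bundle on $B$, with $r\ge1$, whose common zero scheme $Z$ is smooth of codimension $r+1$. Then the hypersurface
\[
\mathcal{H}=\{y_0g_0+\dots+y_rg_r=0\}\subset B\times\PP^r
\]
is smooth, and there is a fully faithful exact functor $\Db(Z)\to\Db(\mathcal H)$.
\end{theorem}

\begin{lemma}\label{lemma:HH}
Let $X$ and $Y$ be projective manifolds. If $\Db(X)$ embeds fully faithfully into $\Db(Y)$, then
\[
\sum_{p-q=k}h^{p,q}(X)\le\sum_{p-q=k}h^{p,q}(Y)\qquad\text{for all }k.
\]
If $Y$ has a full exceptional collection, then it is of Hodge--Tate type.
\end{lemma}

\begin{proof}
We have $\HH_k(Y)\simeq\bigoplus_{p-q=k}H^q(Y,\Omega^p_Y)$, and Hochschild homology is additive in semiorthogonal decompositions, see \cite{Kuz09}.
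\end{proof}

\subsection{Vanishing theorems on toric varieties}

\begin{theorem}[{\cite[Theorems~9.2.3, 9.2.7 and~9.3.1]{CLS}}]\label{theo:vanishing}\leavevmode
\begin{enumerate}
\item If the fan of a toric variety $P$ has convex support, then $H^{>0}(P,\cO_P)=0$. In particular, $R\pi_*\cO_P=\cO_S$ for every Fano model $\pi\colon P\to S$.
\item Let $H$ be a nef Cartier divisor on a complete toric variety, with polytope of dimension $m$. Then $H^i(\cO(-H))=0$ for $i\ne m$.
\item If $L$ is an ample line bundle on a smooth projective toric variety $A$, then $H^{>0}(A,\Omega^p_A\otimes L)=0$ for all $p$. In particular, $H^1(A,T_A)=0$ if $A$ is Fano.
\end{enumerate}
\end{theorem}

\subsection{Quotients by tori}\label{subsec:GIT}
We use the following standard facts of geometric invariant theory, see \cite{MFK}. Let $Z$ be a smooth toric variety that is projective over $\Spec H^0(Z,\cO_Z)$. Let $G$ be a subtorus of its torus, and let $L$ be an ample $G$-linearized line bundle. A point is \emph{semistable} if some invariant section of a positive power of $L$ does not vanish at it.

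Suppose that the semistable locus $Z^{ss}$ is nonempty and that all its points have trivial stabilizers. Then $Z^{ss}$ is a $G$-torsor over a smooth toric variety $Z^{ss}/G$, which is projective over $\Spec H^0(Z,\cO_Z)^G$. The bundle $L$ descends to an ample line bundle. The bundle $\omega_Z$, with its natural linearization, descends to the canonical bundle.

\section{Fano models}\label{sec:models}

In this section we prove Theorem~\ref{theo:models}.

\subsection{Weights of anticanonical sections}
Let $\pi\colon P\to S_Q$ be a Fano model, where $Q$ is a toric monoid in $M$, and let $M_P$ be the character lattice of the torus of $P$. The monoid $Q$ consists of all characters that are regular on $P$, so it is the intersection of $M_P$ with a rational cone. Hence $M$ is a direct summand of $M_P$.

Any homomorphism $\deg=(\deg_j)_j\colon M\to\ZZ^k$ therefore extends to $M_P$, and we fix an extension. It lifts the action of $\Gm^k$ from $S_Q$ to $P$, and gives a grading on each space $H^0(P,\omega_P^{-\ell})$.

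\begin{lemma}\label{lemma:weights}
There is an integer $b\ge1$ such that the following hold for every $x\in P$.
\begin{enumerate}
\item There are $\ell\ge1$ and a homogeneous section $s\in H^0(P,\omega_P^{-\ell})$ with $s(x)\ne0$ and $|\deg_js|\le b\ell$ for all $j$.
\item Fix $j$, and suppose that all homogeneous functions on $S_Q$ with $\deg_j\ne0$ vanish at $\pi(x)$. Then every homogeneous $s\in H^0(P,\omega_P^{-\ell})$ with $s(x)\ne0$ satisfies $|\deg_js|\le b\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\omega_P^{-1}$ is ample, the $\CC[Q]$-algebra $\bigoplus_{\ell\ge0}H^0(P,\omega_P^{-\ell})$ is generated by finitely many homogeneous sections $s_i\in H^0(P,\omega_P^{-\ell_i})$, with $\ell_i\ge1$, and they have no common zero. Choose $b$ with $|\deg_js_i|\le b\ell_i$ for all $i$ and $j$. This gives (1).

For (2), write $s$ as a sum of terms $g\prod s_i^{m_i}$ of the same degree as $s$, where $g\in\CC[Q]$ is homogeneous and $\sum m_i\ell_i=\ell$. One of these terms is nonzero at $x$. For that term $\deg_jg=0$, and the bound follows.
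\end{proof}

\subsection{Semifree quotients}
An action of $\Gm$ is \textbf{semifree} if every point with a nontrivial stabilizer is fixed.

\begin{proposition}\label{prop:descent}
Let $Q\subset M$ and $Q'\subset M\oplus\ZZ$ be toric monoids with $Q=Q'\cap M$. Suppose that the action of $\Gm$ on $S_{Q'}$ given by the projection $\deg\colon M\oplus\ZZ\to\ZZ$ is semifree. If $S_{Q'}$ has a Fano model, then so does $S_Q$.
\end{proposition}

\begin{proof}
Let $\pi'\colon P'\to S_{Q'}$ be a Fano model, let $b$ be as in Lemma~\ref{lemma:weights}, and choose an integer $a>b$. Let $\Gm$ act on $\PP^{2a-1}$ so that the homogeneous coordinates $u_1,\dots,u_a$ have degree $0$ and $v_1,\dots,v_a$ have degree $1$. Sections of $\omega^{-\ell}_{\PP^{2a-1}}$ are forms of degree $2a\ell$. For the natural linearization, a monomial containing $i$ of the factors $v$ has weight $i-a\ell$.

Consider the diagonal action on
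\[
Z=P'\times\PP^{2a-1},
\]
with the naturally linearized ample bundle $\omega_Z^{-1}$. Invariant sections of $\omega_Z^{-\ell}$ are sums of products $s\otimes g$, where $s\in H^0(P',\omega_{P'}^{-\ell})$ is homogeneous and $g$ is a monomial of weight $-\deg s$.

Suppose that $(x,w)\in Z$ has a nontrivial stabilizer. Then $u=0$ or $v=0$ at $w$, so a monomial $g$ with $g(w)\ne0$ has weight $\pm a\ell$. Moreover, $\pi'(x)$ is a fixed point, because the action on $S_{Q'}$ is semifree. By Lemma~\ref{lemma:weights}(2), if $s(x)\ne0$ then $|\deg s|\le b\ell<a\ell$. Hence $(x,w)$ is not semistable.

Suppose now that $u\ne0$ and $v\ne0$ at $w$. Then every integer in $[-a\ell,a\ell]$ is the weight of a monomial that is nonzero at $w$. By Lemma~\ref{lemma:weights}(1), the point $(x,w)$ is semistable for every $x$. Thus $Z\setminus Z^{ss}$ has codimension at least $a\ge2$.

By Subsection~\ref{subsec:GIT}, the quotient $P=Z^{ss}/\Gm$ is a smooth toric variety with ample anticanonical bundle, projective over $\Spec\CC[Q']^{\Gm}=S_Q$. Finally,
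\[
H^0(P,\cO_P)=H^0(Z^{ss},\cO)^{\Gm}=H^0(Z,\cO)^{\Gm}=\CC[Q].\qedhere
\]
\end{proof}

\subsection{Refinements of relations}
Let $Q\subset M$ be a toric monoid, and let $m_1+m_2=n_1+n_2$ be a relation between four of its elements. In the lattice $M'=M\oplus\ZZ e$ consider the matrix
\begin{equation}\label{eq:matrix}
\begin{pmatrix} e& m_1-e\\ n_1-e& m_2-n_1+e\end{pmatrix}.
\end{equation}
Its row sums are $m_1,m_2$, and its column sums are $n_1,n_2$. Let $Q'$ be the intersection of $M'$ with the cone spanned by $Q$ and the four entries. We call $Q'$ the \textbf{refinement} of $Q$ along this relation.

\begin{lemma}\label{lemma:refinement}
If $Q'$ is a refinement of $Q$ and $S_{Q'}$ has a Fano model, then so does $S_Q$.
\end{lemma}

\begin{proof}
Grade $M'$ by the coefficient of $e$. The diagonal entries of \eqref{eq:matrix} have degree $1$, and the other two have degree $-1$. The part of $\cone(Q')$ in degree zero is spanned by $Q$ and by the sums of two entries of opposite degrees. These sums are $m_1,m_2,n_1,n_2$. Hence $Q'\cap M=Q$.

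At a point of $S_{Q'}$ with nontrivial stabilizer in $\Gm$, the four monomials of degree $\pm1$ vanish. Every monomial of nonzero degree has a power in the ideal that they generate, so it vanishes too, and the point is fixed. Thus the action is semifree, and Proposition~\ref{prop:descent} applies.
\end{proof}

\begin{example}
For the quadratic cone $t^2=xy$, refinement along the defining relation substitutes $x=x'x''$, $y=y'y''$ and $t=x'y'$. The result is the threefold $x'y'=x''y''$. Refining the latter relation gives $\Aff^4$.
\end{example}

\begin{lemma}\label{lemma:splitting}
Let $x,y_1,\dots,y_l\in Q$, with $l\ge1$, be such that $y_1+\dots+y_l-x\in Q$. After $l-1$ refinements one obtains a toric monoid $Q'$ in $M'=M\oplus\ZZ^{l-1}$ and elements $y_j',y_j''\in Q'$ with
\[
y_j=y_j'+y_j'',\qquad x=y_1'+\dots+y_l'.
\]
Together with $Q$, these elements generate the group $M'$ and span $\cone(Q')$.
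\end{lemma}

\begin{proof}
Put $s=\sum y_j-x$. If $l=1$, take $y_1'=x$ and $y_1''=s$. Otherwise, refine along $x+s=y_1+(y_2+\dots+y_l)$, and denote the matrix \eqref{eq:matrix} by
\[
\begin{pmatrix}y_1'&\bar x\\ y_1''&\bar s\end{pmatrix}.
\]
Then $\bar x+\bar s=y_2+\dots+y_l$, so we can apply induction to $\bar x,y_2,\dots,y_l$. In the resulting monoid $\bar x=\sum_{j\ge2}y_j'$ and $\bar s=\sum_{j\ge2}y_j''$, and all the assertions follow.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:models}}
Let $Q=M\cap\cone(E)$, where $E$ is a finite family that generates $M$. We allow repetitions and zeros in $E$. We argue by induction on the \emph{defect} $|E|-\rk M$. If the defect is zero, then $S_Q$ is an affine space, which is its own Fano model.

If the defect is positive, there is a nontrivial relation
\begin{equation}\label{eq:relation}
\alpha_1x_1+\dots+\alpha_kx_k=\beta_1y_1+\dots+\beta_ly_l
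\end{equation}
with positive integer coefficients between $k+l\ge1$ different members of $E$. Its \emph{complexity} is the pair consisting of the largest coefficient and the number of times that it occurs. For fixed defect we use a second induction on the complexity, ordered lexicographically.

\emph{Case 1: $k=0$ or $l=0$.} All members of $E$ that occur in \eqref{eq:relation} lie in the saturated sublattice $U=Q\cap(-Q)$. Let $E_0$ consist of all members of $E$ that lie in $U$. It spans $U\otimes\RR$, because this subspace is a face of $\cone(E)$. It is linearly dependent by \eqref{eq:relation}, so $|E_0|>\rk U$.

The image of $E\setminus E_0$ generates $M/U$ and defines a toric monoid $\bar Q$ with $Q\simeq\bar Q\times U$. Its defect is smaller by $|E_0|-\rk U$. Hence $S_{\bar Q}$ has a Fano model, and the product of this model with the torus $\Spec\CC[U]$ is a Fano model of $S_Q$.

\emph{Case 2: $k,l\ge1$.} By symmetry we may assume that $\alpha_1$ is the largest coefficient. Then
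\[
\alpha_1\Big(\sum_jy_j-x_1\Big)=\sum_j(\alpha_1-\beta_j)y_j+\sum_{i\ge2}\alpha_ix_i\in Q,
\]
and so $\sum_jy_j-x_1\in Q$. Apply Lemma~\ref{lemma:splitting} with $x=x_1$. Let $E'$ be obtained from $E$ by replacing $x_1,y_1,\dots,y_l$ with the $2l$ elements $y_j',y_j''$. Then $E'$ generates $M'$, and $Q'=M'\cap\cone(E')$. The defect is unchanged, since both the size of the family and the rank have grown by $l-1$.

Substitution into \eqref{eq:relation} gives the nontrivial relation
\[
\sum_j(\alpha_1-\beta_j)y_j'+\sum_{i\ge2}\alpha_ix_i=\sum_j\beta_jy_j''.
\]
One coefficient equal to $\alpha_1$ has disappeared, and the new coefficients satisfy $0\le\alpha_1-\beta_j<\alpha_1$. So the complexity has decreased, and $S_{Q'}$ has a Fano model. By Lemma~\ref{lemma:refinement}, applied $l-1$ times, so does $S_Q$.\qed

\section{Toric varieties attached to a Fermat hypersurface}\label{sec:ambient}

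From now on $n$, $d$ and $X$ are as in Theorem~\ref{theo:main}. The aim of this section is to build the ambient variety of $Y$.

\subsection{The multicone}
Let $M_0$ be the lattice with basis
\[
a_0,\dots,a_n,\quad p_1,q_1,\ \dots,\ p_n,q_n.
\]
Put
\[
\tau_i=\tfrac1d(a_i-a_0+p_i-q_i),\qquad M=M_0+\sum_{i=1}^n\ZZ\tau_i\subset M_0\otimes\RR.
\]
Let $Q\subset M$ be the toric monoid of elements with nonnegative coordinates in this basis, and let $S=S_Q$. We denote the functions on $S$ given by the basis vectors by the same letters, and call them the \textbf{basic monomials}.

Let $e_0,\dots,e_n$ be the standard basis of $\ZZ^{n+1}$, and set
\[
\deg a_i=e_0,\qquad \deg p_i=\deg q_i=e_i.
\]
Since $\deg\tau_i=0$, this defines a homomorphism $\deg\colon M\to\ZZ^{n+1}$, and so an action of $G=\Gm^{n+1}$ on $S$. Define subspaces and elements of $\CC[Q]$ by
\begin{align*}
V_0&=\langle a_0,\dots,a_n\rangle,& f_0&=a_0+\dots+a_n,\\
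V_j&=\langle p_j,q_j\rangle,& f_j&=p_j-q_j\qquad(1\le j\le n).
\end{align*}

\begin{lemma}\label{lemma:degrees}
The components of $\CC[Q]$ of degrees $0$ and $e_j$ are $\CC$ and $V_j$, respectively. Every monomial with $\deg_j\ne0$ has a power in the ideal generated by $V_j$.
\end{lemma}

\begin{proof}
Write $m\in Q$ as $m_0+\sum c_i\tau_i$, with $m_0\in M_0$ and $0\le c_i<d$. If some $c_i\ne0$, then the coordinates of $m$ at $a_i$ and at $p_i$ are not integers, hence are positive. So both $\deg_0m$ and $\deg_im$ are positive. Therefore an element of degree $0$ or $e_j$ lies in $M_0$, which proves the first claim. The second holds because $dQ\subset M_0$.
\end{proof}

Let $S^\circ\subset S$ be the open set of points at which, for each $j$, some element of $V_j$ is nonzero. Let $S_f\subset S^\circ$ be the subscheme $f_0=\dots=f_n=0$.

\begin{lemma}\label{lemma:Fermat}
The scheme $S_f$ is a $G$-torsor over $X$.
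\end{lemma}

\begin{proof}
On $S_f$ the functions $p_j=q_j$ are invertible. Using the last $n$ factors of $G$, we identify $S_f$ with the product of $\Gm^n$ and the slice where all $p_j$ and $q_j$ equal $1$.

The ring $\CC[Q]/(p_j-1,q_j-1)_{j}$ is the monoid algebra of the image of $Q$ in $M/\sum_j(\ZZ p_j+\ZZ q_j)$. An element of $M$ whose coordinates at $a_0,\dots,a_n$ vanish lies in $M_0$. Hence this image is the projection of $Q$ to these coordinates, namely
\[
\Big\{\tfrac1d\textstyle\sum k_ia_i\ \Big|\ k_i\in\ZZ_{\ge0},\ \ d\text{ divides }\sum k_i\Big\}.
\]
Its algebra is the $d$-th Veronese subring of $\CC[x_0,\dots,x_n]$, with $a_i=x_i^d$, and $\deg_0$ is its standard grading. The function $f_0$ becomes the Fermat polynomial. So the slice is the punctured affine cone over $(X,\cO_X(d))$, which is a $\Gm$-torsor over $X$.
\end{proof}

\subsection{A toric Fano manifold}\label{subsec:R}
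By Theorem~\ref{theo:models} there is a Fano model $\pi\colon P\to S$. Lift the action of $G$ to $P$, let $b\ge1$ be as in Lemma~\ref{lemma:weights}, and fix an integer
\[
r\ge b+2.
\]
Consider $P\times\Aff^{r(n+1)}$, with coordinates $z_{jk}$ of degree $e_j$ on the second factor, where $0\le j\le n$ and $1\le k\le r$. Put
\[
W_j=V_j\oplus\langle z_{j1},\dots,z_{jr}\rangle.
\]
Let $\Omega\subset P\times\Aff^{r(n+1)}$ be the open set of points at which, for each $j$, some element of $W_j$ is nonzero. All stabilizers of $G$ on $\Omega$ are trivial. We define
\[
R=\Omega/G.
\]
Let $H_j$ be the divisor class on $R$ whose sections are the functions of degree $e_j$ on $\Omega$, and let $H=H_0+\dots+H_n$. Let $\kappa$ be the class of the line bundle to which the pullback of $\omega_P^{-1}$ descends.

\begin{proposition}\label{prop:R}\leavevmode
\begin{enumerate}
\item $R$ is a smooth projective toric variety, and $\kappa+cH$ is ample for every integer $c>b$.
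\item $-K_R=\kappa+rH$. In particular, $R$ is Fano.
\item $H^0(R,\cO(H_j))=W_j$, and this space generates $\cO(H_j)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Linearize the pullback of $\omega_P^{-1}$ to $P\times\Aff^{r(n+1)}$ so that the invariant sections of its $\ell$-th power are the sections of degree $(c\ell,\dots,c\ell)$. We claim that the semistable locus is $\Omega$.

At a point of $\Omega$, take a section $s$ from Lemma~\ref{lemma:weights}(1) and elements $w_j\in W_j$ that are nonzero at this point. Then $s\prod_jw_j^{\,c\ell-\deg_js}$ is an invariant section that does not vanish there.

Conversely, suppose that $W_j$ vanishes at a point $(x,z)$. By Lemma~\ref{lemma:degrees}, the hypothesis of Lemma~\ref{lemma:weights}(2) holds at $x$. Suppose that the product of a homogeneous section of $\omega_P^{-\ell}$ and a monomial in the variables $z$ is nonzero at $(x,z)$. Then the monomial involves none of $z_{j1},\dots,z_{jr}$, so the product has $\deg_j\le b\ell<c\ell$. Thus $(x,z)$ is not semistable.

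The only invariant functions are the constants, by Lemma~\ref{lemma:degrees}. So (1) follows from Subsection~\ref{subsec:GIT}.

(2) The anticanonical bundle of $\Aff^{r(n+1)}$ has a generator of degree $(-r,\dots,-r)$, which gives the formula.

(3) The complement of $\Omega$ has codimension at least $r\ge2$. Hence the sections of $\cO(H_j)$ form the component of degree $e_j$ of $\CC[Q][z]$, which is $W_j$ by Lemma~\ref{lemma:degrees}. They have no common zero by the definition of $\Omega$.
\end{proof}

\section{The Fano host}\label{sec:host}

In this section we define $Y$ and show that it is a Fano host of $X$. Consider the toric Fano manifold
\[
A=R\times(\PP^r)^{n+1}.
\]
For $0\le j\le n$, let $y_{j0},\dots,y_{jr}$ be the coordinates on the $j$-th copy of $\PP^r$, and let $h_j$ be its hyperplane class. Put
\[
D_j=H_j+h_j,\qquad \cN=\bigoplus_{j=0}^n\cO_A(D_j).
\]
By Proposition~\ref{prop:R}(3), the bundle $\cN$ is globally generated and
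\begin{equation}\label{eq:sections}
H^0(A,\cO(D_j))=W_j\otimes\langle y_{j0},\dots,y_{jr}\rangle.
\end{equation}

\begin{definition}\label{def:Y}
Let $Y\subset A$ be the zero scheme of the section $F=(F_0,\dots,F_n)$ of $\cN$, where
\[
F_j=y_{j0}f_j+y_{j1}z_{j1}+\dots+y_{jr}z_{jr}.
\]
\end{definition}

\subsection{Vector fields}
The variety $A$ is the quotient of $\Omega\times(\Aff^{r+1}\setminus0)^{n+1}$ by $G\times\Gm^{n+1}$. For each $j$, the following vector fields are invariant, so they descend to $A$:
\begin{itemize}
\item[(a)] $y_{j0}\,\partial/\partial y_{jk}$, for $1\le k\le r$;
\item[(b)] $w\,\partial/\partial z_{jk}$, for $w\in W_j$ and $1\le k\le r$;
\item[(c)] for each basic monomial $m\in V_j$, a field $\xi_m$ from the Lie algebra of the torus of $P$ such that $\xi_m(m)=m$ and $\xi_m(m')=0$ for all other basic monomials $m'$.
\end{itemize}
The fields (c) exist because the basic monomials are linearly independent in the character lattice of $P$. The fields attached to $j$ annihilate $f_i$, $z_{ik}$ and $F_i$ for $i\ne j$.

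\begin{lemma}\label{lemma:span}
The derivatives of $F$ along the fields \textup{(a)}, \textup{(b)} and \textup{(c)} span $H^0(A,\cN)$.
\end{lemma}

\begin{proof}
The derivatives of $F_j$ along the fields attached to $j$ are $y_{j0}z_{jk}$, $y_{jk}w$ and $y_{j0}m$, respectively. These span the space \eqref{eq:sections}.
\end{proof}

\begin{proposition}\label{prop:Fano}
The scheme $Y$ is a Fano manifold of codimension $n+1$ in $A$.
\end{proposition}

\begin{proof}
Since $\cN$ is globally generated, Lemma~\ref{lemma:span} shows that $dF\colon T_A|_Y\to\cN|_Y$ is surjective. So $Y$ is smooth of codimension $n+1$. It is nonempty and connected by Lemma~\ref{lemma:Koszul}(1). By adjunction and Proposition~\ref{prop:R}(2),
\[
-K_Y=\big(\kappa+(r-1)H+r(h_0+\dots+h_n)\big)\big|_Y.
\]
As $r-1>b$, this class is ample by Proposition~\ref{prop:R}(1).
\end{proof}

\subsection{The embedding}

\begin{proposition}\label{prop:embedding}
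There is a fully faithful exact functor $\Db(X)\to\Db(Y)$.
\end{proposition}

\begin{proof}
For $0\le j\le n+1$, let $Y_j\subset R\times\prod_{i\ge j}\PP^r$ be given by
\[
f_i=z_{i1}=\dots=z_{ir}=0\quad(i<j),\qquad F_i=0\quad(i\ge j).
\]
For $j\le n$, let $B_j\subset R\times\prod_{i>j}\PP^r$ be given by the same equations with $F_j$ omitted.

All these systems of equations are transverse. Indeed, the vector fields attached to an index $i$ affect only the equations with that index. For the equation $F_i$ we argue as in Proposition~\ref{prop:Fano}. At a point where $f_i=z_{i1}=\dots=z_{ir}=0$, some basic monomial $m\in V_i$ is nonzero. The derivatives of $(f_i,z_{i1},\dots,z_{ir})$ along $\xi_m$ and the fields $m\,\partial/\partial z_{ik}$ then form a diagonal matrix with entries $\pm m$.

Now $Y_{j+1}\subset B_j$ is the zero scheme of the sections $f_j,z_{j1},\dots,z_{jr}$ of $\cO(H_j)$, and $Y_j\subset B_j\times\PP^r$ is the corresponding hypersurface of Theorem~\ref{theo:Cayley}. We obtain fully faithful functors
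\[
\Db(Y_{n+1})\to\Db(Y_n)\to\dots\to\Db(Y_0)=\Db(Y).
\]

It remains to embed $\Db(X)$ into $\Db(Y_{n+1})$. We have $Y_{n+1}=P_f/G$, where $P_f=\pi^{-1}(S_f)$. By Lemma~\ref{lemma:Fermat}, the map $\pi$ induces a morphism $\rho\colon Y_{n+1}\to X$, whose base change along $S_f\to X$ is $P_f\to S_f$.

By transversality, the Koszul complex of $f_0,\dots,f_n$ on $\pi^{-1}(S^\circ)$ resolves $\cO_{P_f}$. Theorem~\ref{theo:vanishing}(1) and the projection formula identify $R\pi_*\cO_{P_f}$ with the Koszul complex of the same functions on $S^\circ$. The first of these objects has cohomology only in nonnegative degrees, and the second only in nonpositive degrees. Hence $R\pi_*\cO_{P_f}=\cO_{S_f}$. Faithfully flat base change gives $R\rho_*\cO_{Y_{n+1}}=\cO_X$, so $L\rho^*$ is fully faithful.
\end{proof}

\section{Rigidity}\label{sec:rigid}

We now prove the last statement needed for Theorem~\ref{theo:main}.

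\begin{proposition}\label{prop:rigid}
We have $H^1(Y,T_Y)=0$.
\end{proposition}

\begin{proof}
The normal bundle sequence gives an exact sequence
\[
H^0(Y,T_A|_Y)\xrightarrow{\ dF\ }H^0(Y,\cN|_Y)\to H^1(Y,T_Y)\to H^1(Y,T_A|_Y).
\]
By Lemma~\ref{lemma:Koszul}(2), every section of $\cN|_Y$ extends to $A$. So the first map is surjective by Lemma~\ref{lemma:span}. The last term vanishes by Lemma~\ref{lemma:Koszul}(3).
\end{proof}

\appendix

\section{Cohomology computations}

Here we use only that $Y$ is the zero scheme of a regular section of $\cN$. For $I\subset\{0,\dots,n\}$ put $D_I=\sum_{i\in I}D_i$. The sheaf $\cO_Y$ has a Koszul resolution whose term in degree $-k$ is $\bigoplus_{|I|=k}\cO_A(-D_I)$.

\begin{lemma}\label{lemma:Koszul}\leavevmode
\begin{enumerate}
\item $H^0(Y,\cO_Y)=\CC$.
\item The restriction map $H^0(A,\cN)\to H^0(Y,\cN|_Y)$ is surjective.
\item $H^1(Y,T_A|_Y)=0$.
\end{enumerate}
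\end{lemma}

\begin{proof}
By the K\"unneth formula, an exterior tensor product on $A$ has no cohomology if one of its factors is $\cO_{\PP^r}(-1)$.

(1) This observation applies to $\cO_A(-D_I)$ for all $I\ne\emptyset$.

(2) It suffices to show that $H^{|I|}(A,\cO(D_j-D_I))=0$ for all $j$ and all $I\ne\emptyset$. If $I$ contains an index other than $j$, the observation applies. If $I=\{j\}$, the group is $H^1(A,\cO_A)=0$.

(3) It suffices to show that $H^{|I|+1}(A,T_A(-D_I))=0$ for all $I$. For $I=\emptyset$ this is Theorem~\ref{theo:vanishing}(3). Let $I\ne\emptyset$, and write
\[
T_A=T_R\oplus T_0\oplus\dots\oplus T_n,
\]
where $T_j$ is the pullback of the tangent bundle of the $j$-th copy of $\PP^r$. The observation applies to $T_R(-D_I)$, and also to $T_j(-D_I)$ unless $I=\{j\}$. In the remaining case the Euler sequence shows that $T_{\PP^r}(-1)$ has cohomology $\CC^{r+1}$, in degree zero only. Therefore
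\[
H^2(A,T_j(-D_j))\simeq H^2(R,\cO(-H_j))^{\oplus(r+1)}.
\]
The divisor $H_j$ is nef. Its sections $z_{j1},\dots,z_{jr}$ and a basic monomial from $V_j$ give $r+1$ affinely independent points of its polytope. So the polytope has dimension at least $r\ge3$, and the last group vanishes by Theorem~\ref{theo:vanishing}(2).
\end{proof}

\end{document}
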